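\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}

\title{Empirical processes of linear time series with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
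\maketitle

\begin{abstract}
We study the sequential empirical process of a linear time series whose coefficients decay like $j^{-\beta}$, $\beta>1/2$. The known reduction principles and expansions for this process require a smooth innovation distribution and exclude, for instance, a FARIMA process driven by coin tosses. We show that no smoothness is needed. For every non-degenerate innovation distribution with a finite moment of order $q>2/\beta$, the remainder in the Ho--Hsing expansion has order $\sqrt n$ and converges to a Kiefer-type process in a weighted supremum norm. Under short-range dependence, this is Donsker's theorem for all $\beta>1$. Under long-range dependence, finite variance alone gives the first-order reduction principle, and innovations with infinite variance are covered as well. The weights carry the results over to unbounded transformations of locally bounded variation. Two counterexamples show that the results fail without a lower bound on the coefficients, and that they do not extend to all bounded continuous transformations.
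\end{abstract}

\tableofcontents

\section{Introduction}

Let $\eps_i$, $i\in\mathbb Z$, be independent, identically distributed random variables, and let $F$ be the marginal distribution function of the {\em linear process}
\begin{align*}
X_i:=\sum_{j=0}^\infty a_j\eps_{i-j},\quad i\in\mathbb Z.
\end{align*}
Suppose for the moment that the {\em innovations} $\eps_i$ have mean zero and finite variance, and that $a_j\sim j^{-\beta}$. The process is then short-range dependent for $\beta>1$ and long-range dependent for $1/2<\beta<1$. Put $U_{i,0}:=1$ and
\begin{align*}
U_{i,r}:=\sum_{0\le j_1<\dots<j_r}\ \prod_{l=1}^r a_{j_l}\eps_{i-j_l},\qquad Y_{k,r}:=\sum_{i=1}^kU_{i,r},
\end{align*}
so that $Y_{k,0}=k$ and $Y_{k,1}=X_1+\dots+X_k$. The basic tool for inference on $F$ is the expansion
\begin{align}\label{eq:expansion}
\sum_{i=1}^k1_{\{X_i\le x\}}=\sum_{r=0}^p(-1)^rF^{(r)}(x)Y_{k,r}+R_{k,p}(x),
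\end{align}
which we take as the definition of the remainder $R_{k,p}$. A bound showing that the remainder is negligible, uniformly in $x$ and $k$, is called a {\em reduction principle}.

The first result of this kind is due to \cite{DT89} and concerns functions of Gaussian sequences. For linear processes, \cite{HH96} establish \eqref{eq:expansion} when the innovations have four moments and a density with several derivatives. \cite{GKS96} and \cite{GS99} treat $p=1$ under a polynomial decay condition on the characteristic function of $\eps_0$, the latter with $2+\delta$ moments. \cite{Wu03} obtains weighted bounds and a Gaussian limit for the remainder, assuming at least four moments and a smooth density for a finite section of the moving average. Infinite variance is considered by \cite{KS01} and, recently, by \cite{SOS25}, again for innovations with smooth densities. Under short-range dependence, the empirical central limit theorem of \cite{DS98} also needs a decaying characteristic function. Coupling arguments avoid such conditions, but only for coefficients that decay much faster than summability requires; see \cite{DP07} and \cite{DuT14}.

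Each of these smoothness conditions fails as soon as the law of $\eps_0$ has an atom. They enter because the proofs apply Taylor's formula to the distribution function of $\sum_{j<k}a_j\eps_{i-j}$, which for discrete innovations is a step function for every $k$. As far as we know, it has remained open whether the reduction principle is true without them, even for $p=1$ and $\eps_i=\pm1$. This paper answers the question affirmatively, for every order $p$ and every non-degenerate innovation distribution with the relevant moment. The moment conditions are weaker than those of \cite{HH96}, \cite{GS99} and \cite{Wu03}.

We take the approach of \cite{BW20}, who study rank tests for subordinated Gaussian sequences. They prove one reduction principle, uniform in time and in a weighted supremum norm, and obtain statistics with unbounded scores from it through integration by parts. This use of weights goes back to \cite{PS68}; under long-range dependence it also appears in \cite{Wu03}, \cite{BZ14} and \cite{Bu15}. To prove a weighted reduction principle without smoothness, we split the indicator function into frequency bands. The band at frequency $V$ becomes unpredictable after $J\approx V^{1/\beta}$ steps. Within $J$ steps, the process returns to an interval of length $1/V$ at most about $\sum_{k\le J}k^{-\beta}$ times, and this is of smaller order than $\sqrt J$ exactly when $\beta>1/2$. A weighted form of this count, Lemma \ref{lem:occupation}, is the main new estimate. It shows that the contributions of the bands decrease geometrically.

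Section \ref{sec:pre} fixes the function spaces and the assumptions. Section \ref{sec:main} contains the reduction principle, the limit theorems and the counterexamples. An application to rank statistics is given in Section \ref{sec:ranks}. All longer arguments are collected in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted function spaces}

For $\lambda\ge0$ and $g:\R\to\R$, let
\begin{align*}
w(x):=(1+|x|)^\lambda,\qquad \|g\|_\lambda:=\sup_{x\in\R}w(x)|g(x)|.
\end{align*}
The weight satisfies $w(x+y)\le w(x)w(y)$. We write $C_\lambda$ for the separable Banach space of continuous functions $g$ with $w(x)g(x)\to0$ as $|x|\to\infty$. For processes indexed by $(t,x)\in[0,1]\times\R$, {\em convergence in distribution with weight $\lambda$} means weak convergence, in the sense of Hoffmann-J{\o}rgensen, with respect to the norm $\sup_t\|g(t,\cdot)\|_\lambda$.

If $K$ is left-continuous, has locally bounded variation, and satisfies
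\begin{align}\label{eq:K}
\int_\R(1+|x|)^{-\lambda}\,|dK|(x)<\infty,
\end{align}
then $g\mapsto\int g\,dK$ is continuous with respect to $\|\cdot\|_\lambda$. Condition \eqref{eq:K} allows jumps, and it holds for every monotone $K$ that grows at most like a power smaller than $\lambda$.

\subsection{Linear processes}

\begin{assumption}\label{ass:innov}
The innovations are not almost surely constant, and $\E|\eps_0|^q<\infty$ for some $q>0$. If $q>1$, then $\E\eps_0=0$.
\end{assumption}

\begin{assumption}\label{ass:coef}
There are $\beta>\max\{1/2,1/q\}$ and $\eta,c,C>0$ such that
\begin{align*}
|a_j|\le C(1+j)^{-\beta}\ \text{ for all } j,\qquad \sum_{l\le j<2l}a_j^2\ge c\,l^{\eta-2\beta}\ \text{ for all large } l.
\end{align*}
\end{assumption}

We put $\tau:=\min\{q,2\}$. Since $\tau\beta>1$, the series defining $X_i$ converges almost surely. For $q>1$, the series $U_{i,r}$ converge in $L^\tau$, by repeated use of the von Bahr--Esseen inequality. For $q\le1$ we have $\beta>1$, and only $p=0$ will occur.

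\begin{example}
If $|a_j|=j^{-\beta_0}L(j)$ with $L$ slowly varying and $\beta_0>\max\{1/2,1/q\}$, then Assumption \ref{ass:coef} holds for all $\beta<\beta_0$ close enough to $\beta_0$. This covers FARIMA processes with memory parameter $1-\beta_0$. Oscillating coefficients $a_j=j^{-\beta_0}(\cos(j\theta_1+\theta_2)+o(1))$, $0<\theta_1<\pi$, which describe cyclical long memory, are covered too.
\end{example}

\section{Main Results}\label{sec:main}

The coefficients in \eqref{eq:expansion} exist although no finite section of the moving average needs to have a density. Smoothing by infinite convolution is a classical effect; see \cite{JW35}. We need it in the following form.

\begin{proposition}\label{prop:smooth}
Let Assumptions \ref{ass:innov} and \ref{ass:coef} hold. Then $F$ is infinitely differentiable, and $\|F^{(r)}\|_\lambda<\infty$ for all $r\ge1$ and $\lambda<q$.
\end{proposition}

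\subsection{The reduction principle}

\begin{theorem}\label{thm:reduction}
Let Assumptions \ref{ass:innov} and \ref{ass:coef} hold, and let $1<s\le2$, $s<q\beta$ and $0\le\lambda<q/s$. If $\beta>1$, let $p=0$. If $\beta\le1$, let $p\ge0$ be an integer with
\begin{align}\label{eq:p}
(p+1)(\beta-1/\tau)>1-1/s.
\end{align}
Then there is a constant $C$ such that, for all $n\ge1$,
\begin{align*}
\E\max_{1\le k\le n}\|R_{k,p}\|_\lambda^s\le Cn.
\end{align*}
\end{theorem}

Consider the long-range dependent case
\begin{align}\label{eq:LRD}
q\ge2,\qquad a_j=j^{-\beta_0}L(j)\ \ (j\geq 1),\qquad 1/2<\beta_0<1,
\end{align}
with $L$ slowly varying. Let $r\ge1$ satisfy $H:=1-r(\beta_0-1/2)>1/2$, and put $d_{n,r}^2:=\Var Y_{n,r}$. It is known that $d_{n,r}$ is regularly varying with index $H$, and that $d_{n,r}^{-1}Y_{\lfloor nt\rfloor,r}$ converges in $D[0,1]$ to the standard Hermite process $Z_{r,H}$ of order $r$; see \cite{Su82} and Chapter 4 of \cite{GKS12}. This needs only finite variance. Theorem \ref{thm:reduction} transfers the convergence to the empirical process.

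\begin{corollary}\label{cor:LRD}
Let Assumption \ref{ass:innov} and \eqref{eq:LRD} hold, let $r$ and $H$ be as above, and suppose that $q\beta_0H>1$. Then, with every weight $\lambda<qH$,
\begin{align*}
d_{n,r}^{-1}R_{\lfloor nt\rfloor,r-1}(x)\dto(-1)^rF^{(r)}(x)Z_{r,H}(t).
\end{align*}
For $r=1$ the condition $q\beta_0H>1$ is automatic. Thus, for every centered innovation distribution with finite positive variance,
\begin{align*}
d_{n,1}^{-1}\sum_{i=1}^{\lfloor nt\rfloor}\big(1_{\{X_i\le x\}}-F(x)\big)\dto-F'(x)Z_{1,H}(t),
\end{align*}
where $Z_{1,H}$ is fractional Brownian motion with $H=3/2-\beta_0$.
\end{corollary}

\begin{remark}
For $q\le2$ and $\beta\le1$, the choice $p=1$ always satisfies \eqref{eq:p}, because $2(\beta-1/q)>1-1/(q\beta)$. Suppose that $a_j=j^{-\beta_0}L(j)$ and that the innovations are centered and in the domain of attraction of an $\alpha$-stable law, where $1<1/\beta_0<\alpha<2$. Then the uniform norm of $R_{n,1}$ has order at most $n^{1/(\alpha\beta_0)+o(1)}$, whereas $Y_{n,1}$ has the larger order $n^{1-\beta_0+1/\alpha+o(1)}$. So the reduction principle of \cite{KS01} needs no density either. For comparison, \cite{SOS25} treat measurable transformations and symmetric innovations with a smooth density. They obtain the exponent $1/(\alpha\beta_0)$ if $\alpha\beta_0(2\beta_0-1)\ge1$, and a larger one otherwise.
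\end{remark}

\subsection{Asymptotic behavior of the remainder}

Once all long-range dependent terms have been removed, the remainder has a Gaussian limit.

\begin{theorem}\label{thm:Kiefer}
Let Assumptions \ref{ass:innov} and \ref{ass:coef} hold with $q\beta>2$. Let $p=0$ if $\beta>1$, and let $(p+1)(2\beta-1)>1$ otherwise. Then $\sigma(x,y):=\lim_{n\to\infty}n^{-1}\E[R_{n,p}(x)R_{n,p}(y)]$ exists and, with every weight $\lambda<q/2$,
\begin{align*}
n^{-1/2}R_{\lfloor nt\rfloor,p}(x)\dto\mathbb K(t,x).
\end{align*}
The limit is a centered Gaussian process with covariance $\min\{t,t'\}\sigma(x,y)$, and $t\mapsto\mathbb K(t,\cdot)$ is almost surely continuous with values in $C_\lambda$.
\end{theorem}

For $\beta>1$, the process on the left is the ordinary sequential empirical process.

\begin{remark}
Apart from the boundary cases, the conditions on $q$ in Theorem \ref{thm:reduction} cannot be relaxed in general. For tail index $\alpha$ and suitable $\beta<2/\alpha$, stable fluctuations of order $n^{1/(\alpha\beta)}$ occur even with smooth innovations; see \cite{Su02,Su04}. Moreover, $R_{1,p}$ jumps by $1$ at $X_1$, so that $\|R_{1,p}\|_\lambda\ge w(X_1)/2$. The conclusion of Theorem \ref{thm:reduction} therefore forces $\E|\eps_0|^{s\lambda}<\infty$. For $q\beta\le2$ we bound the remainder but do not determine its limit.
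\end{remark}

\subsection{Unbounded and discontinuous transformations}

Let $K$ be as in \eqref{eq:K} with $\lambda<q$, and put $c_r(K):=(-1)^{r+1}\int F^{(r)}dK$ for $r\geq1$. Fubini's theorem gives $K(y)-\E K(X_0)=-\int(1_{\{y\le x\}}-F(x))\,dK(x)$, and hence
\begin{align*}
S_k(K):=\sum_{i=1}^k\big(K(X_i)-\E K(X_0)\big)=\sum_{r=1}^pc_r(K)Y_{k,r}-\int R_{k,p}\,dK.
\end{align*}
The smallest $r$ with $c_r(K)\ne0$, or $\infty$ if there is none, is the {\em power rank} of \cite{HH97}. Their limit theorems need smoothness of either $K$ or the innovations. The continuous mapping theorem now gives the following.

\begin{corollary}\label{cor:K}
Let $K$ be as in \eqref{eq:K}.
\begin{enumerate}
\item[(i)] In the setting of Corollary \ref{cor:LRD}, if $K$ has power rank $r$, then $d_{n,r}^{-1}S_{\lfloor nt\rfloor}(K)\dto c_r(K)Z_{r,H}(t)$ in $D[0,1]$.
\item[(ii)] In the setting of Theorem \ref{thm:Kiefer}, if the power rank of $K$ exceeds $p$, then $n^{-1/2}S_{\lfloor nt\rfloor}(K)$ converges in $D[0,1]$ to the possibly degenerate Brownian motion $-\int\mathbb K(t,x)\,dK(x)$.
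\end{enumerate}
\end{corollary}

\subsection{Two counterexamples}

Neither the lower bound in Assumption \ref{ass:coef} nor the bounded variation in Corollary \ref{cor:K} can simply be omitted.

\begin{proposition}\label{prop:counter}
Let $P(\eps_0=1)=P(\eps_0=-1)=1/2$.
\begin{enumerate}
\item[(i)] There are positive, non-increasing coefficients $a_j$, decaying faster than any prescribed positive sequence, and integers $n_m\to\infty$, such that $F$ is continuous and $\|R_{n_m,0}\|_0\ge n_m^{1-o(1)}$ with probability at least $1/2-o(1)$.
\item[(ii)] For every $\beta\in(1/2,1)$, there are coefficients $a_j\sim j^{-\beta}$, a bounded continuous function $K$, integers $n_m\to\infty$ and numbers $z_m=n_m^{1-o(1)}$ such that $z_m^{-1}S_{n_m}(K)\dto\cos(2\pi U)$, where $U$ is uniformly distributed on $[0,1]$.
\end{enumerate}
\end{proposition}

The process in (ii) satisfies our assumptions, so its empirical process obeys both theorems. Yet along a subsequence the partial sums of $K(X_i)$ are larger than every term of the expansion.

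\section{Application to rank statistics}\label{sec:ranks}

Let $\operatorname{rk}_i$ be the rank of $X_i$ among $X_1,\dots,X_n$, and let $\alpha_n(1),\dots,\alpha_n(n)$ be scores with mean $\bar\alpha_n$. With $f:=F'$ and the quantile function $F^-$, put
\begin{align*}
\kappa_n:=\sum_{j=1}^{n-1}f\big(F^-(j/n)\big)\big(\alpha_n(j+1)-\alpha_n(j)\big).
\end{align*}

\begin{corollary}\label{cor:ranks}
Let Assumption \ref{ass:innov} and \eqref{eq:LRD} hold, and let $\sum_{j<n}|\alpha_n(j+1)-\alpha_n(j)|\le n^{o(1)}$. Then
\begin{align*}
\max_{1\le k\le n}\Big|\sum_{i=1}^k\big(\alpha_n(\operatorname{rk}_i)-\bar\alpha_n\big)-\kappa_n\sum_{i=1}^k(X_i-\bar X_n)\Big|=o_P(d_{n,1}).
\end{align*}
\end{corollary}

The Wilcoxon scores $j/(n+1)$ and the Van der Waerden scores $\Phi^{-1}(j/(n+1))$ satisfy the condition, and for them $\kappa_n$ is bounded away from zero. Divided by $\kappa_nd_{n,1}$, their rank processes thus converge to a fractional Brownian bridge. This is the null limit found by \cite{BW20} for Gaussian data, and it holds whatever the innovation distribution is. The unknown factor cancels in self-normalized statistics.

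\appendix
\section*{Proofs}

We write $C,c,\delta$ for positive constants that may change from line to line and do not depend on $i,j,k,m,n,u,x$. Let $\F_i:=\sigma(\eps_l:l\le i)$ and $W_{i,k}:=\sum_{0\le j<k}a_j\eps_{i-j}$ for $0\le k\le\infty$. Subadditivity ($q\le1$), the von Bahr--Esseen inequality ($1<q\le2$) or Rosenthal's inequality ($q>2$) gives
\begin{align}\label{eq:moment}
\sup_{I\subset\mathbb N_0}\E\Big|\sum_{j\in I}a_j\eps_j\Big|^q<\infty.
\end{align}

\subsection*{Decomposition into frequency bands}

Fix $A>0$ such that the law of $\eps_0$ given $|\eps_0|\le A$ is non-degenerate. For some $c_0,u_0>0$, its characteristic function $\varphi$ satisfies $|\varphi(v)|\le e^{-c_0v^2}$ for $|v|\le u_0$. Put
\begin{align*}
I_i:=1_{\{|\eps_i|\le A\}},\qquad \G:=\sigma\big((1-I_i)\eps_i:i\in\mathbb Z\big).
\end{align*}
The $I_i$ are $\G$-measurable. Given $\G$, the innovations are independent, those with $I_i=0$ are constant, and those with $I_i=1$ have characteristic function $\varphi$.

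Let $l(u):=\lceil C_1(1+|u|)^{1/\beta}\rceil$. Here $C_1$ is so large that $|a_ju|\le u_0$ for $j\ge l(u)$ and that the lower bound in Assumption \ref{ass:coef} holds for $l\ge C_1$. For finite $k\ge2l(u)$, we then have
\begin{align}\label{eq:condcf}
\big|\E[e^{\mathrm iuW_{i,k}}\mid\G\vee\F_{i-k}]\big|\le\pi_i(u):=\exp\Big(-c_0u^2\sum_{l(u)\le j<2l(u)}a_j^2I_{i-j}\Big).
\end{align}
The $I_i$ are independent, and $u^2a_j^2\le u_0^2$ in this sum. Therefore
\begin{align}\label{eq:pi}
\E\pi_i(u)\le\exp\Big(-cu^2\sum_{l(u)\le j<2l(u)}a_j^2\Big)\le C\exp(-c|u|^{\eta/\beta}).
\end{align}

Let $\chi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $m\ge0$, let $P_m$ be convolution with $2^m\chi(2^m\cdot)$, and put $\Delta_0:=P_0$ and $\Delta_m:=P_m-P_{m-1}$ for $m\geq 1$. Note that $P_{m+1}P_l=P_l$ for $l\le m$. Define
\begin{align*}
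\Theta:=1_{[0,\infty)},\qquad g_m:=\Delta_m\Theta,\qquad G_{m,k}(x):=\E g_m(x-W_{0,k}).
\end{align*}
In particular, $G_{m,\infty}=\Delta_mF$. The function $\Theta-g_0$ is bounded and decays faster than any power, and $(\Theta-P_m\Theta)(x)=(\Theta-g_0)(2^mx)$. For $m\ge1$, we have $g_m(x)=g_1(2^{m-1}x)$, where $g_1$ is a Schwartz function, and the Fourier transform of $g_m$ is supported in $\{2^{m-1}\le|u|\le2^{m+1}\}$.

Finally, let $J_0:=1$ and $J_m:=2l(2^{m+1})$ for $m\ge1$. Then $c2^{m/\beta}\le J_m\le C2^{m/\beta}$.

\begin{lemma}\label{lem:G}
Let $0\le\mu<q$, and let $r,N\ge0$ be integers. Then
\begin{align*}
|G_{m,k}^{(r)}(x)|&\le C2^{-mN}(1+|x|)^{-\mu}&&\text{for } m\ge1,\ J_m\le k\le\infty,\\
|G_{0,k}(x)-\Theta(x)|+|G_{0,k}^{(r+1)}(x)|&\le C(1+|x|)^{-q}&&\text{for } 0\le k\le\infty.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:moment}, $\E(1+|x-W_{0,k}|)^{-q}\le C(1+|x|)^{-q}$. The second bound follows from this, since $g_0'=\chi$ and $|g_0(x-y)-\Theta(x)|\le|g_0-\Theta|(x-y)+1_{\{|y|\ge|x|\}}$. For $m\ge1$, it also follows that $|G^{(r)}_{m,k}(x)|\le C2^{mr}(1+|x|)^{-q}$. On the other hand, Fourier inversion, \eqref{eq:condcf} and \eqref{eq:pi} give $|G^{(r)}_{m,k}(x)|\le C2^{mr}\exp(-c2^{m\eta/\beta})$ for $k\ge J_m$. The geometric mean of these two bounds, with weights $\mu/q$ and $1-\mu/q$, proves the claim.
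\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
The functions $P_mF=\sum_{l\le m}G_{l,\infty}$ converge to $F$ at its continuity points. By Lemma \ref{lem:G}, the series $\sum_{l\ge1}G_{l,\infty}$ converges in $\|\cdot\|_\lambda$ together with all its derivatives. As $F$ is right-continuous, $F=\sum_{l\geq0}G_{l,\infty}$ everywhere, and the proposition follows. For all $r,N\ge0$, we also obtain
\begin{align}\label{eq:Ftail}
\|(F-P_mF)^{(r)}\|_\lambda\le C2^{-mN}.
\end{align}
\end{proof}

\subsection*{Proof of the reduction principle}

Let $s,\lambda,p$ be as in Theorem \ref{thm:reduction}, and fix $\mu$ with $\lambda<\mu<q/s$. Since $s\le2$ and $\beta>1/2$, we can choose $\nu>s$, and then an integer $b\ge\max\{\nu,2\}$, such that
\begin{align}\label{eq:parameters}
\lambda\nu<q,\qquad\frac{\beta\nu}{\nu-1}>1,\qquad\lambda+\frac1b<\mu,\qquad\frac1\nu+\frac2b<\frac1s.
\end{align}
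Let $B$ be the Banach space with norm $\|g\|_B:=(\int|wg|^b\,dx)^{1/b}$. It contains $(1+|x|)^{-\mu}$. Submultiplicativity of $w$ and H\"older's inequality give
\begin{align}\label{eq:Bernstein}
\|g(\cdot-y)\|_B\le w(y)\|g\|_B,\qquad\|P_{m+1}g\|_\lambda\le C2^{m/b}\|g\|_B.
\end{align}
For real or $B$-valued random variables, $\|\cdot\|_{L^s}$ is the norm of $L^s(P)$.

The space $B$ is isometric to $L^b(\R)$ and hence $2$-uniformly smooth. Consequently, $B$-valued martingale differences $D_j$ with respect to a filtration $(\mathcal H_j)$ satisfy
\begin{align}\label{eq:mart}
\E\max_k\Big\|\sum_{j\le k}D_j\Big\|_B^s\le C\E\Big(\sum_j\E\big[\|D_j\|_B^t\mid\mathcal H_{j-1}\big]\Big)^{s/t},\qquad s\le t\le2.
\end{align}
For $s=t$, this is the martingale type inequality of \cite{Pi75} combined with Doob's inequality. The case $s<t$ follows from it by the domination inequality of \cite{Le77}.

We abbreviate $R_k:=R_{k,p}$, so that $R_k=Z_1+\dots+Z_k$ with
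\begin{align*}
Z_i(x):=\Theta(x-X_i)-\sum_{r=0}^p(-1)^rF^{(r)}(x)U_{i,r},\qquad
\Delta_mZ_i=g_m(\cdot-X_i)-\sum_{r=0}^p(-1)^rG_{m,\infty}^{(r)}U_{i,r}.
\end{align*}
The proof uses three lemmas. The first controls the $m$-th band up to time $J_m$, the second controls it after time $J_m$, and the third combines such bounds.

\begin{lemma}\label{lem:occupation}
Let $h(y):=(1+|y|)^{-2}$ and, for $m\ge0$,
\begin{align*}
\Omega_m(x):=\sum_{i=1}^{J_m}w(X_i)h\big(2^m(x-X_i)\big),\qquad\bar\Omega_m:=\Big(2^m\int\Omega_m(x)^b\,dx\Big)^{1/b}.
\end{align*}
Then $\sup_x\Omega_m(x)\le C\bar\Omega_m$ and $\|\bar\Omega_m\|_{L^s}\le CJ_m^{1/s-\delta}$.
\end{lemma}

\begin{proof}
Write $V:=2^m$ and $J:=J_m$. The first claim holds because $\Omega_m(x)\le4\Omega_m(y)$ for $|x-y|\le1/V$.

For the second, we first make the weights $\G$-measurable. Let
\begin{align*}
\zeta_i:=I_i\big(\eps_i-\E[\eps_0\mid I_0=1]\big),\qquad X_i'':=\sum_ja_j\zeta_{i-j},\qquad X_i':=X_i-X_i''.
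\end{align*}
The $\zeta_i$ are independent, bounded and centered, so $X_i''$ has moments of all orders. The variable $X_i'$ is $\G$-measurable, and $\E|X_i'|^q<\infty$. We have
\begin{align}\label{eq:split}
\Omega_m(x)\le\Omega'(x)\max_{1\le i\le J}w(X_i''),\qquad\Omega'(x):=\sum_{i=1}^Jw(X_i')h\big(V(x-X_i)\big).
\end{align}

Let $\Gamma_i:=1+\int\pi_i(u)\,du$. These variables are $\G$-measurable and identically distributed. Since $0\le\pi_i\le1$, Minkowski's inequality and \eqref{eq:pi} show that they have moments of all orders. We claim that
\begin{align}\label{eq:return}
\E\big[h(V(x-X_i))\mid\G\vee\F_{i-k}\big]\le C\Gamma_i(1+k)^{-\beta},\qquad0\le k\le J.
\end{align}
For bounded $k$ this is trivial. For large $k$, put $z:=ck^\beta$, with $c$ so small that $2l(u)\le k$ for $|u|\le z$. By the inequality of \cite{Es66}, a law with characteristic function $\psi$ gives mass at most $Cz^{-1}\int_{-z}^z|\psi(u)|\,du$ to any interval of length $1/z$. As $X_i-W_{i,k}$ is $\F_{i-k}$-measurable, \eqref{eq:condcf} shows that the conditional law of $X_i$ gives such an interval mass at most $C\Gamma_i/z$. Because $k\le J$, we have $z\le CV$. Hence the suprema of $h(V\cdot)$ over a partition of $\R$ into intervals of length $1/z$ have a bounded sum, and \eqref{eq:return} follows.

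We now use the moment method for occupation times; see \cite{DK57}. Put
\begin{align*}
\Lambda:=\max_{1\le i\le J}\sum_{l=i}^Jw(X_l')\Gamma_l(1+l-i)^{-\beta}.
\end{align*}
Expand $\Omega'(x)^b$ and order the indices as $i_1\le\dots\le i_b$, at the cost of a factor $b!$. Applying \eqref{eq:return} successively to $i_b,\dots,i_2$, with $k$ the distance to the preceding index, gives
\begin{align*}
\E[\Omega'(x)^b\mid\G]\le C\Lambda^{b-1}\E[\Omega'(x)\mid\G].
\end{align*}
Moreover, $V\int\Omega'(x)\,dx=2\sum_{i\le J}w(X_i')\le2J\Lambda$. Thus
\begin{align*}
\E\Big[V\int\Omega'(x)^b\,dx\Bigm|\G\Big]\le CJ\Lambda^b.
\end{align*}
By H\"older's inequality and $\beta\nu/(\nu-1)>1$, we have $\Lambda^\nu\le C\sum_{l\le J}(w(X_l')\Gamma_l)^\nu$. The summands have bounded expectations, since $\lambda\nu<q$ and $\Gamma_l$ has all moments. As $\nu\le b$, the conditional Jensen inequality yields
\begin{align*}
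\Big\|\Big(V\int\Omega'(x)^b\,dx\Big)^{1/b}\Big\|_{L^\nu}\le CJ^{1/b}\|\Lambda\|_{L^\nu}\le CJ^{1/b+1/\nu}.
\end{align*}
Finally, $\|\max_{i\le J}w(X_i'')\|_{L^t}\le C_tJ^{1/b}$ for every finite $t$. H\"older's inequality in \eqref{eq:split} gives $\|\bar\Omega_m\|_{L^s}\le CJ^{1/\nu+2/b}$, and \eqref{eq:parameters} finishes the proof.
\end{proof}

The next lemma applies the martingale expansion of \cite{HH96} to a single band, where Taylor's formula is available.

\begin{lemma}\label{lem:prediction}
Each $\Delta_mZ_k$ is a $B$-valued random variable with finite $s$-th moment. For every $N$, all $m\ge0$ and all $k\ge J_m$,
\begin{align*}
\big\|\E[\Delta_mZ_k\mid\F_0]\big\|_{L^s}\le C_N2^{-mN}k^{1/s-1-\delta}.
\end{align*}
\end{lemma}

\begin{proof}
Define $\Psi:\R\to B$ by $\Psi(y):=G_{m,k}(\cdot-y)$ if $m\ge1$, and by $\Psi(y):=G_{0,k}(\cdot-y)-\Theta$ if $m=0$. We have $\|\Theta(\cdot-y)-\Theta\|_B\le w(y)|y|^{1/b}$. Together with Lemma \ref{lem:G} and \eqref{eq:Bernstein}, this shows that $\Psi$ is smooth and
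\begin{align}\label{eq:Psi}
\|\Psi^{(r)}(y)\|_B\le M(1+|y|)^\mu\quad\text{for }0\le r\le p+3,\qquad M:=C_N2^{-mN}.
\end{align}
The same bound, with a constant depending on $m$, holds with $g_m$ in place of $G_{m,k}$. Since $\mu s<q$, and $s\le\tau$ when $\beta\le1$, the first assertion follows.

For $j\ge k$, put $y_j:=a_j\eps_{k-j}$, $T_j:=\sum_{l\ge j}y_l$ and $\A_j:=\F_{k-j}$. Let $T:=T_k$, $e_0:=1$ and $e_r:=\sum_{k\le j_1<\dots<j_r}y_{j_1}\cdots y_{j_r}$. Then $\E[U_{k,r}\mid\F_0]=e_r$ and $\E G_{m,k}(\cdot-T)=G_{m,\infty}$, so that
\begin{align*}
\E[\Delta_mZ_k\mid\F_0]=Q_p(\Psi):=\Psi(T)-\sum_{r=0}^p\E[\Psi^{(r)}(T)]\,e_r.
\end{align*}
By \eqref{eq:moment}, the functions $\Psi_j(y):=\E\Psi(y+T-T_j)$ satisfy \eqref{eq:Psi} with $CM$ in place of $M$. Let $\E'$ be expectation over an independent copy $y_j'$ of $y_j$. Reverse martingale convergence and the zero-one law give $Q_0(\Psi)=\sum_{j\ge k}D_j$ in $L^s$, where
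\begin{align*}
D_j:=\E[\Psi(T)\mid\A_j]-\E[\Psi(T)\mid\A_{j+1}]=\Psi_j(T_{j+1}+y_j)-\E'\Psi_j(T_{j+1}+y_j').
\end{align*}

Let $\kappa:=1$ if $\beta>1$, and $\kappa:=2$ if $\beta\le1$. Put $\omega(y):=|y|^\kappa$ for $|y|\le1$, and $\omega(y):=|y|^{q/s}$ for $|y|>1$. Then $\E\omega(y_j)^s\le C|a_j|^{\min\{q,\kappa s\}}$. As $\beta\min\{q/s,\kappa\}>1$, we get
\begin{align}\label{eq:rho}
\rho:=\Big(\sum_{j\ge k}\E\omega(y_j)^s\Big)^{1/s}\le Ck^{1/s-1-\delta}.
\end{align}

Suppose that $\beta>1$, so that $p=0$. Treating $|y|\le1$ and $|y|>1$ separately, we find $\|\Psi_j(t+y)-\Psi_j(t)\|_B\le CM(1+|t|)^\mu\omega(y)$. Since $T_{j+1}$ and $y_j$ are independent, $\|D_j\|_{L^s}\le CM\|\omega(y_j)\|_{L^s}$. Now \eqref{eq:mart} gives $\|Q_0(\Psi)\|_{L^s}\le CM\rho$, as required.

Suppose that $\beta\le1$. Then $q/s>1$ and $\E y_j=0$. The same distinction of cases gives
\begin{align*}
\|\Psi_j(t+y)-\Psi_j(t)-y\Psi_j'(t)\|_B\le CM(1+|t|)^\mu\omega(y),
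\end{align*}
and likewise for $\Psi_j'$. The variables $\tilde D_j:=D_j-y_j\E[\Psi'(T)\mid\A_{j+1}]$ are again martingale differences. With $t=T_{j+1}$, they can be written as
\begin{align*}
\tilde D_j={}&\big[\Psi_j(t+y_j)-\Psi_j(t)-y_j\Psi_j'(t)\big]-\E'\big[\Psi_j(t+y_j')-\Psi_j(t)-y_j'\Psi_j'(t)\big]\\
&-y_j\E'\big[\Psi_j'(t+y_j')-\Psi_j'(t)-y_j'\Psi_j''(t)\big].
\end{align*}
Hence $\|\tilde D_j\|_{L^s}\le CM\|\omega(y_j)\|_{L^s}$, and $\|\sum_j\tilde D_j\|_{L^s}\le CM\rho$ by \eqref{eq:mart}.

For $r\ge1$, we have $\E[e_r\mid\A_j]-\E[e_r\mid\A_{j+1}]=y_j\E[e_{r-1}\mid\A_{j+1}]$. With the convention $Q_{-1}(\Psi):=\Psi(T)$, this yields the recursion
\begin{align*}
Q_p(\Psi)=\sum_{j\ge k}\tilde D_j+\sum_{j\ge k}y_j\E[Q_{p-1}(\Psi')\mid\A_{j+1}].
\end{align*}
We bound the last sum by \eqref{eq:mart} with exponent $t=\tau$, followed by Doob's inequality. Since $(\sum_{j\ge k}\E|y_j|^\tau)^{1/\tau}\le Ck^{1/\tau-\beta}$, the result is
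\begin{align*}
\|Q_p(\Psi)\|_{L^s}\le CM\rho+Ck^{1/\tau-\beta}\|Q_{p-1}(\Psi')\|_{L^s}.
\end{align*}
This step used three derivatives of $\Psi$, so it can be repeated for $\Psi',\dots,\Psi^{(p)}$. Because $\|\Psi^{(p+1)}(T)\|_{L^s}\le CM$, we end with
\begin{align*}
\|Q_p(\Psi)\|_{L^s}\le CM\big(\rho+k^{-(p+1)(\beta-1/\tau)}\big).
\end{align*}
The lemma follows from \eqref{eq:rho} and \eqref{eq:p}.
\end{proof}

The last lemma is a variant of the maximal inequality of \cite{PU05}; see \cite{Cu17} for Banach spaces. We repeat their dyadic argument to keep track of the initial block.

\begin{lemma}\label{lem:maximal}
Let $\xi_i=\xi(\eps_i,\eps_{i-1},\dots)$ be $B$-valued with finite $s$-th moment. Put $S_k:=\xi_1+\dots+\xi_k$, $S_n^*:=\max_{k\le n}\|S_k\|_B$ and $\theta_k:=\|\E[\xi_k\mid\F_0]\|_{L^s}$. For $1\le J\le n$, and with $C$ depending only on $s$ and $b$,
\begin{align*}
\|S_n^*\|_{L^s}\le Cn^{1/s}\Big(J^{-1/s}\|S_J^*\|_{L^s}+\sum_{k>J}k^{-1/s}\theta_k\Big).
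\end{align*}
\end{lemma}

\begin{proof}
Choose $L\ge0$ with $n\le J2^L<2n$. Let $\xi_k^{(0)}:=S_{kJ}-S_{(k-1)J}$ and, for $1\le l\le L$,
\begin{align*}
\xi_k^{(l)}:=\E\big[S_{kJ2^l}-S_{(k-1)J2^l}\mid\F_{(k-1)J2^l}\big].
\end{align*}
Put $\gamma_l:=\|\xi_1^{(l)}\|_{L^s}$, and let $A_l$ be the $L^s$-norm of $\max_{k\le2^{L-l}}\|\sum_{i\le k}\xi_i^{(l)}\|_B$. The variables $\xi^{(l)}_{2k-1}+\xi^{(l)}_{2k}-\xi_k^{(l+1)}$ are martingale differences for $(\F_{kJ2^{l+1}})_k$, with $L^s$-norm at most $4\gamma_l$. A partial sum of odd length has one further term, and the maximum of these terms has $L^s$-norm at most $2^{(L-l)/s}\gamma_l$. By \eqref{eq:mart},
\begin{align*}
A_l\le A_{l+1}+C2^{(L-l)/s}\gamma_l\quad(l<L),\qquad A_L=\gamma_L.
\end{align*}
In addition, $\|S_n^*\|_{L^s}\le A_0+2^{L/s}\|S_J^*\|_{L^s}$ and $\gamma_l\le\|S_J^*\|_{L^s}+\sum_{J<k\le J2^l}\theta_k$. Summing over $l$ and using $\sum_{l:J2^l\ge k}2^{-l/s}\le C(J/k)^{1/s}$ proves the lemma.
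\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We bound each band with $J_m\le n$ separately, and all remaining bands together. The scaling and decay of $g_m$ and $\Theta-P_m\Theta$ give
\begin{align}\label{eq:envelope}
w(x)|g(x-y)|\le Cw(y)h\big(2^m(x-y)\big)
\end{align}
for $g=g_m$, $m\ge1$, and for $g=\Theta-P_m\Theta$, $m\ge0$.

Let $m\ge1$. We apply \eqref{eq:envelope} and Lemma \ref{lem:occupation} to the terms $g_m(\cdot-X_i)$, and Lemma \ref{lem:G}, with $N$ large, to the other terms of $\Delta_mZ_i$. This gives
\begin{align*}
2^{m/b}\Big\|\max_{k\le J_m}\|\Delta_mR_k\|_B\Big\|_{L^s}\le C\|\bar\Omega_m\|_{L^s}+C2^{m/b-mN}J_m\le CJ_m^{1/s-\delta}.
\end{align*}
For $m=0$ the left-hand side is finite by Lemma \ref{lem:prediction}, so the final bound holds in that case too. Since $\Delta_mR_k=P_{m+1}\Delta_mR_k$, it follows from \eqref{eq:Bernstein} and Lemmas \ref{lem:maximal} and \ref{lem:prediction} that, for $n\ge J_m$,
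\begin{align}\label{eq:band}
\Big\|\max_{k\le n}\|\Delta_mR_k\|_\lambda\Big\|_{L^s}\le Cn^{1/s}\Big(J_m^{-\delta}+2^{m/b-mN}\sum_{k\ge1}k^{-1-\delta}\Big)\le C2^{-cm}n^{1/s}.
\end{align}

Now let $m=m(n)$ be the largest index with $J_m\le n$. Then $n<J_{m+1}\le CJ_m$, so a bounded number of blocks of length $J_m$ covers $\{1,\dots,n\}$. By stationarity, \eqref{eq:envelope}, \eqref{eq:Ftail} and Lemma \ref{lem:occupation},
\begin{align}\label{eq:top}
\Big\|\max_{k\le n}\|R_k-P_mR_k\|_\lambda\Big\|_{L^s}\le C\Big\|\sup_x\Omega_m(x)\Big\|_{L^s}+Cn2^{-mN}\le Cn^{1/s-\delta}.
\end{align}
Adding \eqref{eq:top} to the bounds \eqref{eq:band} for the bands $0,\dots,m(n)$ proves the theorem.
\end{proof}

\subsection*{Proofs of the limit theorems}

\begin{proof}[Proof of Corollary \ref{cor:LRD}]
Choose $\beta<\beta_0$ so close to $\beta_0$ that Assumption \ref{ass:coef} holds, $q\beta H>1$, and $(r+1)(2\beta-1)>r(2\beta_0-1)$. Choose $s\in(1/H,2)$ with $s<q\beta$ and $s\lambda<q$, and choose $p\ge r$ satisfying \eqref{eq:p}. We have
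\begin{align*}
R_{k,r-1}-(-1)^rF^{(r)}Y_{k,r}=R_{k,r}=R_{k,p}+\sum_{l=r+1}^p(-1)^lF^{(l)}Y_{k,l}.
\end{align*}
For $l>r$,
\begin{align*}
|\E U_{0,l}U_{k,l}|\le C\Big(\sum_j|a_ja_{j+k}|\Big)^l\le C(1+k)^{-l(2\beta-1)}.
\end{align*}
Hence $\|Y_{n,l}\|_{L^2}\le Cn^{H'}$ for some $H'\in(1/2,H)$. Splitting $\{1,\dots,k\}$ into dyadic blocks gives $\|\max_{k\le n}|Y_{k,l}|\|_{L^2}\le C\sum_{2^j\le n}(n2^{-j})^{1/2}2^{jH'}\le Cn^{H'}$. With Theorem \ref{thm:reduction} and Proposition \ref{prop:smooth}, we conclude that
\begin{align}\label{eq:rate}
\max_{k\le n}\|R_{k,r}\|_\lambda=\mathcal O_P(n^{H-\delta})=o_P(d_{n,r}).
\end{align}
The assertion follows from the convergence of $d_{n,r}^{-1}Y_{\lfloor nt\rfloor,r}$. For $r=1$, note that $2\beta_0H-1=(2\beta_0-1)(1-\beta_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kiefer}]
The conditions of Theorem \ref{thm:reduction} hold with $s=2$. For every $\vartheta>0$, we will construct stationary, ergodic, square integrable martingale differences $D_i^\vartheta$ for $(\F_i)$, with values in a finite-dimensional subspace of $C_\lambda$, such that
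\begin{align}\label{eq:approx}
\limsup_{n\to\infty}n^{-1/2}\Big\|\max_{k\le n}\Big\|R_k-\sum_{i=1}^kD_i^\vartheta\Big\|_\lambda\Big\|_{L^2}\le\vartheta.
\end{align}
By \eqref{eq:band} and \eqref{eq:top}, replacing $R_k$ by $P_mR_k$ changes the left-hand side by at most $C2^{-cm}$. Fix $m$ such that this is at most $\vartheta/2$, and put $\xi_i:=P_mZ_i$. Constants may now depend on $m$.

Lemma \ref{lem:prediction} gives $\|\E[\xi_k\mid\F_0]\|_{L^2}\le Ck^{-1/2-\delta}$ for all $k\geq1$. For $L\ge1$, Lemma \ref{lem:maximal} with $J=1$ therefore yields
\begin{align*}
\Big\|\max_{k\le n}\Big\|\sum_{i=1}^k\E[\xi_i\mid\F_{i-L}]\Big\|_B\Big\|_{L^2}\le C\sqrt n\sum_{k\ge1}k^{-1/2}\max\{k,L\}^{-1/2-\delta}\le CL^{-\delta}\sqrt n.
\end{align*}
Let $\Pi_i:=\E[\,\cdot\mid\F_i]-\E[\,\cdot\mid\F_{i-1}]$ and $D_i:=\sum_{0\le j<L}\Pi_i\xi_{i+j}$. We have $\xi_i-\E[\xi_i\mid\F_{i-L}]=\sum_{0\le j<L}\Pi_{i-j}\xi_i$. Up to time $n$, the partial sums of this sequence and of $(D_i)$ differ in $B$-norm by at most
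\begin{align*}
2L\sum_{0\le j<L}\ \max_{-L\le i\le n}\|\Pi_i\xi_{i+j}\|_B.
\end{align*}
For fixed $L$ this is $o(\sqrt n)$ in $L^2$, because each maximum is taken over identically distributed, square integrable variables.

The space $B$ has a Schauder basis. Let $\Xi_N$ be the projection onto the first $N$ basis vectors. Then $\|D_0-\Xi_ND_0\|_{L^2}\to0$ as $N\to\infty$, and by \eqref{eq:mart} replacing $D_i$ by $\Xi_ND_i$ causes an error of at most $C\sqrt n\,\|D_0-\Xi_ND_0\|_{L^2}$. By \eqref{eq:Bernstein} and the density of compactly supported functions in $B$, the operator $P_{m+1}$ maps $B$ continuously into $C_\lambda$. It leaves $\xi_i$ unchanged. Hence $D_i^\vartheta:=P_{m+1}\Xi_ND_i$ satisfies \eqref{eq:approx} if first $L$ and then $N$ is chosen large enough.

Normalized partial sums of stationary, ergodic, square integrable martingale differences in a finite-dimensional space converge weakly to Brownian motion; see Theorem 23.1 in \cite{Bi68} and the Cram\'er--Wold device. So $n^{-1/2}\sum_{i\le nt}D_i^\vartheta$ converges to a $C_\lambda$-valued Brownian motion $\mathbb K^\vartheta$, jointly for any two values $\vartheta,\vartheta'$. By \eqref{eq:approx} and Fatou's lemma, the joint limit satisfies
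\begin{align*}
\E\sup_{t\in[0,1]}\|\mathbb K^\vartheta(t)-\mathbb K^{\vartheta'}(t)\|_\lambda\le\vartheta+\vartheta'.
\end{align*}
As $\vartheta\to0$, the laws of $\mathbb K^\vartheta$ on the Polish space $C([0,1],C_\lambda)$ are thus Cauchy in the bounded Lipschitz metric. They converge to the law of a Brownian motion $\mathbb K$. Testing against bounded Lipschitz functionals and using \eqref{eq:approx} again shows that $n^{-1/2}R_{\lfloor nt\rfloor}$ converges to $\mathbb K$.

Finally, by \eqref{eq:approx} and Theorem \ref{thm:reduction}, all limit points of $n^{-1}\E[R_n(x)R_n(y)]$ lie within $\mathcal O(\vartheta)$ of $\E[\mathbb K^\vartheta(1,x)\mathbb K^\vartheta(1,y)]$. Covariances of Gaussian laws converge under weak convergence, so letting $\vartheta\to0$ identifies $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranks}]
For $i\ne l$, the difference $X_i-X_l$ is a linear form in the innovations with infinitely many non-zero coefficients. By L\'evy's theorem on infinite convolutions, it has no atoms. Hence there are almost surely no ties. Let $X_{(j)}$ be the order statistics. Summation by parts and \eqref{eq:expansion} give
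\begin{multline*}
\sum_{i=1}^k\big(\alpha_n(\operatorname{rk}_i)-\bar\alpha_n\big)
=\sum_{j=1}^{n-1}\big(\alpha_n(j+1)-\alpha_n(j)\big)\\
\times\Big(f(X_{(j)})\sum_{i=1}^k(X_i-\bar X_n)-R_{k,1}(X_{(j)})+\frac knR_{n,1}(X_{(j)})\Big).
\end{multline*}
By \eqref{eq:rate}, the remainders contribute $o_P(d_{n,1})$. Since $f\geq0$ and $(f^2)'=2ff'$,
\begin{align*}
|f(x)-f(y)|^2\le|f(x)^2-f(y)^2|\le2\|f'\|_0|F(x)-F(y)|.
\end{align*}
Corollary \ref{cor:LRD} gives $\max_j|F(X_{(j)})-j/n|=\mathcal O_P(n^{-\delta})$. We may therefore replace $f(X_{(j)})$ by $f(F^-(j/n))$, with a total error of $\mathcal O_P(n^{o(1)-\delta/2}d_{n,1})$.
\end{proof}

\subsection*{Construction of the counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
(i) Choose $0=N_0<N_1<\cdots$ such that $L_m:=N_m-N_{m-1}$ is odd and at least $2^{mN_{m-1}}$. Put $a_j:=\gamma_m$ for $N_{m-1}\le j<N_m$, where the $\gamma_m>0$ decrease as fast as we wish and satisfy $\sum_{l>m}L_l\gamma_l<\gamma_m$. By L\'evy's theorem, $F$ is continuous. Let
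\begin{align*}
x_m:=\sum_{l<m}L_l\gamma_l,\qquad M_{i,m}:=\sum_{N_{m-1}\le j<N_m}\eps_{i-j}.
\end{align*}
Then $X_i>x_m$ holds if and only if $M_{i,m}>0$ and $\eps_{i-j}=1$ for all $0\le j<N_{m-1}$. In particular, $1-F(x_m)=2^{-N_{m-1}-1}$.

Let $n_m:=\lfloor L_m^{1/4}\rfloor$. The event $\{M_{0,m}<-2n_m\}$ has probability tending to $1/2$. Since $M_{i,m}$ changes by at most $2$ in each step, on this event none of $X_1,\dots,X_{n_m}$ exceeds $x_m$. Thus $R_{n_m,0}(x_m)=n_m2^{-N_{m-1}-1}=n_m^{1-o(1)}$.

(ii) Let $v_1:=4$, $v_{m+1}:=2^{v_m}$, $N_0:=0$ and $N_m:=\lfloor(v_m/m)^{1/\beta}\rfloor$. Define $a_0:=1$ and
\begin{align*}
a_j:=\frac{\lfloor v_mj^{-\beta}\rfloor}{v_m}\quad\text{for }N_{m-1}<j\le N_m,\qquad K(x):=\sum_{l\ge1}\frac{\cos(2\pi v_lx)}{l!}.
\end{align*}
On the $m$-th block, $(1-1/m)j^{-\beta}\le a_j\le j^{-\beta}$, so that $a_j\sim j^{-\beta}$. Put $n_m:=\lfloor N_m^{1/4}\rfloor$ and $z_m:=n_m/m!$. The growth of $v_m$ implies $m!\,v_{m-1}=n_m^{o(1)}$.

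Fix $m$ and let $\tilde a_j:=(v_ma_j-m)1_{\{j>N_m\}}$. The numbers $v_ma_j-\tilde a_j$ are integers, and they are constant for $j>N_m$. Therefore
\begin{align*}
v_m(X_i-X_{i-1})\equiv\sum_{j>N_m}(\tilde a_j-\tilde a_{j-1})\eps_{i-j}\pmod1.
\end{align*}
We have $v_m(N_m+1)^{-\beta}=m+\mathcal O(m/N_m)$ and $v_m^2\sum_{j>N_m}j^{-2\beta-2}\le Cm^2/N_m$. The rounding errors satisfy
\begin{align*}
v_m^2\sum_{j>N_m}(a_j-j^{-\beta})^2\le v_m^2\sum_{l>m}v_l^{1/\beta-2}\le C/N_m.
\end{align*}
Together, these bounds give $\sum_j(\tilde a_j-\tilde a_{j-1})^2\le Cm^2/N_m$, and hence
\begin{align*}
\max_{1\le i\le n_m}\big\|\cos(2\pi v_mX_i)-\cos(2\pi v_mX_0)\big\|_{L^2}\le Cm\,n_mN_m^{-1/2}\longrightarrow0.
\end{align*}
By Proposition \ref{prop:smooth}, $X_0$ has a density, so $v_mX_0$ modulo $1$ converges in distribution to $U$. The contribution of the term $l=m$ to $z_m^{-1}S_{n_m}(K)$ thus converges to $\cos(2\pi U)$.

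The terms $l>m$ contribute at most $2\,m!\sum_{l>m}1/l!$, which tends to $0$. The sum of the terms $l<m$ has Lipschitz constant at most $Cv_{m-1}$. By the Efron--Stein inequality, with $a_j:=0$ for $j<0$, its contribution has variance at most
\begin{align*}
Cz_m^{-2}v_{m-1}^2\sum_{t\in\mathbb Z}\Big(\sum_{i=1}^{n_m}a_{i-t}\Big)^2\le C(m!\,v_{m-1})^2n_m^{1-2\beta}\longrightarrow0.
\end{align*}
This proves (ii).
\end{proof}

\end{document}
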